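\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\om{\omega}
\def\al{\alpha}
\def\ga{\gamma}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\es{\varnothing}
\def\cc{\mathfrak c}
\def\V{\mathcal V}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\ulim#1{#1\text{-}\!\lim}

\newtheorem{assertion}{Assertion}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}

\title{Products of pseudocompact and countably compact topological algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Comfort--Ross theorem on products of pseudocompact groups holds in a locally finite variety of algebras if and only if the variety has a Mal'tsev term. Products of countably compact subalgebras of its profinite algebras are pseudocompact if and only if the variety is $3$-permutable. In ZFC, countable compactness fails to be productive in every variety of countable signature that has a countably compact algebra with more than one point.
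\end{abstract}

\end{frontmatter}

\section{Introduction}

Comfort and Ross \cite{cr} proved that any product of pseudocompact topological groups is pseudocompact. In \cite{ru} this theorem was carried over to spaces with a continuous Mal'tsev operation. Without algebraic structure, even a product of two countably compact spaces need not be pseudocompact \cite{nov,ter}. Countable compactness itself is not productive in groups. This answer to a question of Comfort was obtained under Martin's axiom by van Douwen \cite{vd}, and in ZFC by Hru\v s\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{hmrs}.

These results govern the extension of operations to Stone--\v Cech compactifications. Reznichenko \cite{rez21} showed that a continuous function on a finite product $\prod X_i$ of pseudocompact spaces always has a separately continuous extension to $\prod\beta X_i$; for applications to algebras, see \cite{rez24}. By Glicksberg's theorem \cite{gli}, all these extensions are jointly continuous exactly when $\prod X_i$ is pseudocompact. This leads to the question of which algebraic structures force a product to be pseudocompact or countably compact. Our answers, all obtained in ZFC, are gathered in the next theorem.

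\begin{theorem}\label{ti}
Let $\V$ be a variety of algebras.
\begin{itemize}
\item[\rm(a)] Suppose that the signature is countable. The product of any two countably compact $\V$-algebras is countably compact if and only if no countably compact $\V$-algebra has more than one point.
\item[\rm(b)] Suppose that $\V$ is locally finite. The product of any two pseudocompact $\V$-algebras is pseudocompact if and only if $\V$ has a Mal'tsev term.
\item[\rm(c)] Suppose that $\V$ is locally finite. The product of any two countably compact subalgebras of profinite $\V$-algebras is pseudocompact if and only if $\V$ is $3$-permutable.
\item[\rm(d)] An arbitrary $\V$ has a Mal'tsev term if and only if the following holds. For all topological $\V$-algebras $X_1,\dots,X_n$ and pseudocompact subspaces $P_i\subset X_i$, the restriction to $\prod P_i$ of any continuous function on $\prod X_i$ extends to a continuous function on $\prod\beta P_i$.
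\end{itemize}
\end{theorem}
\begin{proof}
(a) See Theorem \ref{t3}. For groups, the failure of productivity is the result of \cite{hmrs}.

(b) See Theorem \ref{t4}. The sufficiency of a Mal'tsev term is due to Reznichenko and Uspenskij \cite{ru}; we give a short direct proof of it.

(c) See Theorem \ref{t5}.

(d) See Theorem \ref{t4}. For bounded subsets of topological groups, results of this kind were obtained in \cite{tka,hst}.
\end{proof}

Two-element algebras already separate the conditions in (a), (b) and (c); see Corollary \ref{c1}.
\begin{itemize}
\item[(a)] {\it There are two countably compact Boolean algebras whose product is not countably compact.} Their product is pseudocompact, because Boolean algebras have a Mal'tsev term.
\item[(b)] {\it For the operation $p(x,y,z)=x\wedge(y\leftrightarrow z)$, products of countably compact subalgebras of Cantor cubes are pseudocompact, but products of pseudocompact subalgebras need not be.} Indeed, $p$ and $q(x,y,z)=p(z,x,y)$ satisfy the identities \eqref{eg} below. There is no Mal'tsev term, since $p$ preserves the relation $\{(1,0),(0,0),(0,1)\}$.
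\item[(c)] {\it There are two countably compact sublattices of $\{0,1\}^\cc$ whose product is not pseudocompact.} Indeed, monotone operations cannot satisfy \eqref{eg}: this would give $1=p(1,0,0)\le p(1,1,0)=q(1,0,0)\le q(1,1,0)=0$.
\end{itemize}
We do not know whether the sufficiency in Theorem \ref{ti}(c) holds for countably compact algebras that do not embed in profinite ones.

The countably compact examples all come from one pair of $\sigma$-algebras on the Cantor set (Assertion \ref{a1}). As in \cite{hmrs} and \cite{tr}, each sequence receives its own ultrafilter, and the ultrafilters are tailored to requirements involving countably many coordinates. Those papers rely on linear independence in Abelian groups. We use probabilistic independence instead, which makes the construction compatible with all continuous operations at once. It also gives a new proof of the product theorem of \cite{hmrs}, though not of the existence of countably compact groups without nontrivial convergent sequences.

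\section{Notation and preliminaries}

By a space we mean a Tychonoff space. We write $\om^*=\beta\om\setminus\om$ for the set of free ultrafilters on $\om$. The Cantor group $Q=\mathbb Z_2^\om$ is identified with the set of subsets of $\om$, so that an ultrafilter is a subset of $Q$. For a $\sigma$-algebra $\Sigma$ on $Q$ and a metrizable compact space $K$, we denote by $M(\Sigma,K)\subset K^Q$ the space of $\Sigma$-measurable maps with the topology of pointwise convergence.

Given distinct points $c,d$ of a space $A$ and $u\in\beta\om$, define $x^u\in A^Q$ by
\[
x^u(S)=\begin{cases}c&\text{if }S\in u,\\ d&\text{if }S\notin u.\end{cases}
\]
The map $u\mapsto x^u$ is continuous. For $n\in\om$, we have $x^n(S)=c$ if and only if $n\in S$.

Let $(U_n)$ be a sequence of subsets of a space $X$ and let $z\in X$. Consider the sets $\{n:O\cap U_n\ne\es\}$, where $O$ runs over the neighborhoods of $z$. If all of them are infinite, $z$ is an {\it accumulation point} of $(U_n)$. If all of them belong to $w\in\om^*$, it is a {\it $w$-limit point}. If all of them are cofinite, $(U_n)$ {\it converges} to $z$. Every accumulation point is a $w$-limit point for some $w\in\om^*$. A space is pseudocompact if and only if every sequence of nonempty open sets has an accumulation point. If a sequence of open sets meeting $P\subset X$ has no accumulation point in $X$, then some continuous function on $X$ is unbounded on $P$.

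\begin{definition}
A set $P\subset X$ is {\it sequentially pseudocompact in $X$} if every sequence of open subsets of $X$ meeting $P$ has a subsequence converging to a point of $P$.
\end{definition}

For $P=X$ this notion comes from \cite{amprt}, and the following statement is in \cite{lip}.

\begin{proposition}\label{p1}
If each $P_\al$ is sequentially pseudocompact in $X_\al$, then $\prod P_\al$ is sequentially pseudocompact in $\prod X_\al$.
\end{proposition}
\begin{proof}
It suffices to consider a sequence of basic open sets. They restrict only countably many coordinates, and a diagonal subsequence converges in each of these.
\end{proof}

For universal algebra we refer to \cite{bs}. All operations are finitary, and the operations of a topological algebra are continuous. A variety is {\it locally finite} if its finitely generated algebras are finite. A {\it profinite} algebra is a closed subalgebra of a product of finite discrete algebras. A {\it Mal'tsev operation} or {\it term} is one that satisfies
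\[
m(x,y,y)=m(y,y,x)=x.
\]
A variety has a Mal'tsev term if and only if the congruences of its algebras permute \cite{mal}. It is {\it $3$-permutable} if $\theta\circ\eta\circ\theta=\eta\circ\theta\circ\eta$ for all congruences $\theta,\eta$ of each of its algebras. By \cite{hm}, this holds if and only if there are terms $p,q$ satisfying
\begin{equation}\label{eg}
p(x,y,y)=x,\qquad p(x,x,y)=q(x,y,y),\qquad q(x,x,y)=y.
\end{equation}

\begin{proposition}\label{p2}
Let $A$ be the free algebra of a variety $\V$ on generators $c,d$. Let $R_1$ be the subalgebra of $A^2$ generated by $(c,c),(d,c),(d,d)$, and let $R_0$ be the one generated by $(c,d),(d,c),(d,d)$.
\begin{itemize}
\item[\rm(a)] The relation $R_1$ is reflexive. If $\V$ has no Mal'tsev term, then $(c,d)\notin R_1$.
\item[\rm(b)] If $\V$ is not $3$-permutable, then the sets $B_j=\{a\in A:(c,a)\in R_j\}$, $j=0,1$, are disjoint.
\end{itemize}
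\end{proposition}
\begin{proof}
The relation $R_1$ is reflexive because $c,d$ generate $A$. If $(c,a)\in R_1$, then there is a term $p$ with $p(c,d,d)=c$ and $p(c,c,d)=a$. For $a=d$, this is a Mal'tsev term. If also $(c,a)\in R_0$, then there is a term $r$ with $r(c,d,d)=c$ and $r(d,c,d)=a$. In this case $p$ and $q(x,y,z)=r(z,x,y)$ satisfy \eqref{eg}.
\end{proof}

\begin{proposition}[Glicksberg \cite{gli}]\label{p3}
If a finite product $\prod X_i$ is pseudocompact, then $\beta\prod X_i=\prod\beta X_i$.
\end{proposition}

The next theorem was proved for Lebesgue measure. The form below follows by the isomorphism theorem for measures.

\begin{proposition}[Mycielski \cite{myc}]\label{p4}
Let $\mu$ be an atomless probability measure on a standard Borel space $Z$, and let $W\subset Z^2$ be a Borel set with $(\mu\times\mu)(W)=1$. Then there is a set $L\subset Z$ of cardinality $\cc$ such that $(y,y')\in W$ for all distinct $y,y'\in L$.
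\end{proposition}

\section{Auxiliary Results}

\begin{assertion}\label{a1}
There are $\sigma$-algebras $\Sigma_0$ and $\Sigma_1$ on $Q$, containing the Borel sets, such that
\begin{itemize}
\item[\rm(a)] $M(\Sigma_i,K)$ is countably compact for $i=0,1$ and every metrizable compact space $K$;
\item[\rm(b)] no free ultrafilter belongs to $\Sigma_0\cap\Sigma_1$.
\end{itemize}
\end{assertion}
\begin{proof}
We shall adjoin to the Borel maps an ultrafilter limit of every sequence. We first build a random model of this process, in which the limits adjoined on the two sides are conditionally independent. Then we choose ultrafilters that realize every event of positive probability in the model.

{\it Step 1. Enumeration.}
Split $\cc$ into two sets $J_0\ni0$ and $J_1\ni1$ of cardinality $\cc$. An {\it $i$-task} is a sequence of Borel maps $Q^D\to Q$, where $D\subset J_i$ is countable. There are $\cc$ many $i$-tasks, and $\operatorname{cf}\cc>\om$. Hence we can assign to each $\al\in J_i$, $\al\ge2$, an $i$-task
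\[
f_{\al,n}:Q^{D_\al}\to Q\quad(n\in\om),\qquad D_\al\subset\al\cap J_i,
\]
so that every $i$-task is used. Call a countable set $D\subset\cc$ {\it admissible} if $0,1\in D$ and $D_\al\subset D$ for all $\al\in D$, $\al\ge2$. Every countable subset of $\cc$ lies in an admissible set. Let $\cC$ be the countable algebra of clopen subsets of $Q$.

{\it Step 2. The random model.}
Let $\lambda$ be the Haar measure on $Q$. Let $G\subset Q$ be the countable group of eventually constant sequences, and let $\ep(g)\in\{0,1\}$ be the eventual value of $g\in G$. Take independent random elements $s\in Q$, $g\in G$ and $t_\al\in[0,1]$ for $2\le\al<\cc$. Here $s$ has law $\lambda$, the element $g$ takes every value in $G$ with positive probability, and each $t_\al$ is uniformly distributed. We define random elements $\xi_\al\in Q$ by recursion, starting with
\[
\xi_0=s,\qquad\xi_1=s+g.
\]

Let $\al\ge2$ and let $\mu_\al$ be the law of $(\xi_\ga)_{\ga\in D_\al}$. Pass to a subsequence of $(f_{\al,n})_n$ for which $1_C\circ f_{\al,n}$ converges weakly in $L^2(\mu_\al)$ for every $C\in\cC$. At almost every point $y$, the values of the limits form a finitely additive probability measure on $\cC$. By compactness, it extends to a Borel probability measure $\kappa_\al(y)$ on $Q$. After a modification on a null set, $\kappa_\al(y)$ is defined for all $y$ and is Borel in $y$. The functions
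\[
u_{\al,C,n}(y)=1_C(f_{\al,n}(y))-\kappa_\al(y)(C)
\]
are bounded by $1$ in absolute value and tend weakly to $0$ as $n\to\infty$. Passing to a further subsequence, we may assume that, for each $C\in\cC$,
\[
\Bigl|\int u_{\al,C,m}\,u_{\al,C,n}\,d\mu_\al\Bigr|\le2^{-n}
\]
whenever $m<n$ and $n$ is large enough. From now on, $(f_{\al,n})_n$ denotes this subsequence. Writing $u_n=u_{\al,C,n}$, we obtain
\[
\iint\Bigl(\frac1N\sum_{n<N}u_n(y)u_n(y')\Bigr)^2d\mu_\al(y)\,d\mu_\al(y')
=\frac1{N^2}\sum_{m,n<N}\Bigl(\int u_mu_n\,d\mu_\al\Bigr)^2.
\]
The right-hand side is $O(1/N)$, so it is summable along $N=j^2$. Therefore
\begin{equation}\label{e1}
\lim_{j\to\infty}\frac1{j^2}\sum_{n<j^2}u_{\al,C,n}(y)\,u_{\al,C,n}(y')=0
\quad\text{for almost all }(y,y').
\end{equation}

Choose a Borel map $\psi_\al:Q^{D_\al}\times[0,1]\to Q$ such that $\psi_\al(y,\cdot)$ takes Lebesgue measure to $\kappa_\al(y)$ for every $y$ \cite[Lemma 3.22]{kal}. Put
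\[
\xi_\al=\psi_\al\bigl((\xi_\ga)_{\ga\in D_\al},t_\al\bigr).
\]
Since $t_\al$ is independent of the earlier $\xi_\ga$, the conditional law of $\xi_\al$ given $(\xi_\ga)_{\ga\in D_\al}$ is $\kappa_\al$. This completes the recursion.

For admissible $D$, let $\mu_D$ be the law of $(\xi_\al)_{\al\in D}$. It is atomless, because $\xi_0$ has law $\lambda$. For $\mu_D$-almost all $y\in Q^D$,
\begin{equation}\label{e2}
\kappa_\al(y|D_\al)(C)>0\quad\text{whenever }\al\in D,\ \al\ge2,\ y_\al\in C\in\cC.
\end{equation}

{\it Step 3. The ultrafilters.}
Fix $v\in\om^*$. For bounded real sequences $a,b$, put
\[
\langle a,b\rangle=\ulim{v}_j\ \frac1{j^2}\sum_{n<j^2}a_nb_n.
\]
This is a positive semidefinite symmetric bilinear form. For $H\subset\om$, put $\nu(H)=\langle1_H,1_H\rangle$. Finite sets have $\nu(H)=0$. If $D$ is admissible, $y\in Q^D$, $\al\in D$, $\al\ge2$ and $C\in\cC$, we write
\[
N(\al,y,C)=\{n:f_{\al,n}(y|D_\al)\in C\},\qquad
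u(\al,y,C)=\bigl(u_{\al,C,n}(y|D_\al)\bigr)_{n\in\om}.
\]

Enumerate as $(D^\eta,Z^\eta)$, $\eta<\cc$, all pairs $(D,Z)$ in which $D$ is admissible and $Z\subset Q^D$ is a Borel set with $\mu_D(Z)>0$. We choose points $y^\eta\in Z^\eta$ so that, for each $\al\ge2$, all finite intersections of the sets
\begin{equation}\label{e3}
N(\al,y^\eta,C),\qquad\text{where }\al\in D^\eta\text{ and }y^\eta_\al\in C\in\cC,
\end{equation}
have positive $\nu$.

Suppose that $y^\zeta$ has been chosen for all $\zeta<\eta$. Let $\cH_\al$ consist of $\om$ and the finite intersections of the sets \eqref{e3} obtained so far. Then $|\cH_\al|\le\max(\om,|\eta|)<\cc$. Apply Proposition \ref{p4} to the normalized restriction of $\mu_{D^\eta}$ to the set of points of $Z^\eta$ satisfying \eqref{e2}. By \eqref{e1}, we obtain a set $L\subset Z^\eta$ of $\cc$ points satisfying \eqref{e2} such that
\[
\langle u(\al,y,C),u(\al,y',C)\rangle=0
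\]
for all distinct $y,y'\in L$, all $\al\in D^\eta$ with $\al\ge2$, and all $C\in\cC$. For fixed $\al$, $C$ and $H\subset\om$, Bessel's inequality gives
\[
\sum_{y\in L}\langle u(\al,y,C),1_H\rangle^2\le1,
\]
so only countably many summands are nonzero. The number of triples $(\al,C,H)$ with $\al\in D^\eta$, $\al\ge2$, $C\in\cC$ and $H\in\cH_\al$ is at most $\max(\om,|\eta|)$. Hence there is $y^\eta\in L$ such that $\langle u(\al,y^\eta,C),1_H\rangle=0$ for all these triples. This means that
\[
\nu\bigl(H\cap N(\al,y^\eta,C)\bigr)=\kappa_\al(y^\eta|D_\al)(C)\,\nu(H).
\]
By \eqref{e2}, this number is positive when $y^\eta_\al\in C$. Since $N(\al,y,C)\cap N(\al,y,C')=N(\al,y,C\cap C')$, the required condition is preserved.

For each $\al\ge2$, extend the family \eqref{e3} to a free ultrafilter $w_\al$. Then
\begin{equation}\label{e4}
y^\eta_\al=\ulim{w_\al}_n f_{\al,n}(y^\eta|D_\al)\qquad\text{for }\eta<\cc,\ \al\in D^\eta,\ \al\ge2.
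\end{equation}

{\it Step 4. The $\sigma$-algebras.}
Define maps $\Xi_\al:Q\to Q$ by recursion: $\Xi_0$ and $\Xi_1$ are the identity, and
\[
\Xi_\al(S)=\ulim{w_\al}_n f_{\al,n}\bigl((\Xi_\ga(S))_{\ga\in D_\al}\bigr)\qquad\text{for }\al\ge2.
\]
Let $\Sigma_i$ be the $\sigma$-algebra generated by the maps $\Xi_\al$, $\al\in J_i$. It contains the Borel sets.

Every element of $M(\Sigma_i,Q)$ is a Borel function of countably many $\Xi_\ga$, $\ga\in J_i$. Hence every sequence in $M(\Sigma_i,Q)$ is given by an $i$-task. If this task was assigned to $\al$, then $\Xi_\al\in M(\Sigma_i,Q)$ is the $w_\al$-limit of a subsequence. Thus $M(\Sigma_i,Q)$ is countably compact. For nonempty $K$, there is a continuous surjection $Q\to K$, and it has a Borel right inverse. So $M(\Sigma_i,K)$ is a continuous image of $M(\Sigma_i,Q)$. This proves (a).

{\it Step 5. Proof of \rm(b).}
By \eqref{e4} and induction on $\al$,
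\begin{equation}\label{e5}
y^\eta_\al=\Xi_\al(y^\eta_i)\qquad\text{for }\al\in D^\eta\cap J_i.
\end{equation}
Suppose that a free ultrafilter $w$ belongs to $\Sigma_0\cap\Sigma_1$. Let $\chi:Q\to\{1,-1\}$ be equal to $1$ exactly on $w$. Then $\chi(S)\chi(S')=(-1)^{\ep(S+S')}$ whenever $S+S'\in G$. There are an admissible $D$ and Borel functions $\ph_i:Q^{D\cap J_i}\to\{1,-1\}$ such that
\[
\chi(S)=\ph_i\bigl((\Xi_\al(S))_{\al\in D\cap J_i}\bigr)\qquad\text{for }S\in Q,\ i=0,1.
\]
Let $Z$ be the Borel set of all $y\in Q^D$ such that $y_0+y_1\in G$ and
\[
\ph_0(y|D\cap J_0)\,\ph_1(y|D\cap J_1)\ne(-1)^{\ep(y_0+y_1)}.
\]
By \eqref{e5}, $Z$ contains no point $y^\eta$ with $D^\eta=D$. Therefore $\mu_D(Z)=0$, that is, almost surely
\[
\ph_0\bigl((\xi_\al)_{\al\in D\cap J_0}\bigr)\,\ph_1\bigl((\xi_\al)_{\al\in D\cap J_1}\bigr)=(-1)^{\ep(g)}.
\]
The first factor is a Borel function of $s$ and the $t_\al$ with $\al\in D\cap J_0$. The second is a Borel function of $s+g$ and the $t_\al$ with $\al\in D\cap J_1$. Integrating over all $t_\al$, we get Borel functions $b_0,b_1:Q\to[-1,1]$ such that
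\[
b_0(s)\,b_1(s+g)=(-1)^{\ep(g)}\qquad\text{for every }g\in G\text{ and $\lambda$-almost every }s.
\]
Comparison with $g=0$ shows that $|b_1(s)|=1$ and $b_1(s+g)=(-1)^{\ep(g)}b_1(s)$ almost everywhere. We finish as in Sierpi\'nski's proof that free ultrafilters are nonmeasurable. The function $b_1$ is almost invariant under finite changes, so it is almost everywhere constant by the zero-one law. Taking $g=(1,1,\dots)$ gives a contradiction.
\end{proof}

Assertion \ref{a1} yields the examples for varieties that are not $3$-permutable.

\begin{assertion}\label{a2}
Let $\V$ be a variety that is not $3$-permutable, and suppose that its free algebra $A$ on two generators is finite. Then $A^\cc$ has countably compact subalgebras $X_0,X_1$ such that $X_0\times X_1$ is not pseudocompact.
\end{assertion}
\begin{proof}
We use the notation of Proposition \ref{p2}. Let $X_i$ be the set of all pairs $(y,h)\in A^\om\times M(\Sigma_i,A)$ such that, for all $n\in\om$ and $S\in Q$,
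\[
(y(n),h(S))\in R_1\ \text{ if }n\in S,\qquad(y(n),h(S))\in R_0\ \text{ if }n\notin S.
\]
This is a closed subalgebra of the product of a compact algebra and a countably compact one, so it is countably compact. The open set $U^i_n=\{(y,h)\in X_i:y(n)=c\}$ is nonempty: it contains $(y,x^n)$, where $y(n)=c$ and $y(m)=d$ for $m\ne n$.

Suppose that $X_0\times X_1$ is pseudocompact. Then there is $w\in\om^*$ such that, for both $i$, the sequence $(U^i_n)_n$ has a $w$-limit point $(y_i,h_i)\in X_i$. Let $S\in w$. The neighborhood $\{(y,h):h(S)=h_i(S)\}$ meets $U^i_n$ for some $n\in S$, and hence $h_i(S)\in B_1$. In the same way, $h_i(S)\in B_0$ for $S\notin w$. Since $B_0\cap B_1=\es$, we have $w=h_i^{-1}(B_1)\in\Sigma_i$ for both $i$. This contradicts Assertion \ref{a1}(b).
\end{proof}

For varieties without a Mal'tsev term we use a different construction. It starts from a splitting of $\om^*$ that respects interval partitions.

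\begin{assertion}\label{a3}
There are disjoint sets $E_0,E_1\subset\om^*$ such that, for $i=0,1$,
\begin{itemize}
\item[\rm(a)] every infinite subset of $\om$ belongs to some ultrafilter in $E_i$;
\item[\rm(b)] for every partition of $\om$ into consecutive finite intervals $I_0,I_1,\dots$, there is $v\in\om^*$ with the following property: each $w\in\om^*\setminus E_i$ contains a set $T$ such that $\{k:T\cap I_k=\es\}\in v$.
\end{itemize}
\end{assertion}
\begin{proof}
We identify a partition $(I_k)$ with the map $\pi:\om\to\om$ that equals $k$ on $I_k$. A {\it jump} of $\pi$ is a number $j\ge1$ with $\pi(j)\ne\pi(j-1)$. Let $w^+$ be the image of an ultrafilter $w$ under $n\mapsto n+1$; this operation is a bijection of $\om^*$. Fix $u\in\om^*$ and put
\begin{align*}
E_0&=\{w\in\om^*:\pi(w)=\pi(u)^+\text{ for some partition }\pi\},\\
E_1&=\{w\in\om^*:\pi(w)^+=\pi(u)\text{ for some partition }\pi\}.
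\end{align*}
For every $\pi$ and $i$, there is $v\in\om^*$ such that $\pi(w)=v$ implies $w\in E_i$. If $w\notin E_i$, take $V\in v\setminus\pi(w)$; then $T=\om\setminus\pi^{-1}(V)$ is as required in (b). Given an infinite $M\subset\om$, choose $\pi$ so that all its intervals meet $M$. The sets $M\cap\pi^{-1}(V)$, $V\in v$, lie in a free ultrafilter $w$, and $\pi(w)=v$. This proves (a).

Suppose that $w\in E_0\cap E_1$, say $\pi(w)=\pi(u)^+$ and $\rho(w)^+=\rho(u)$. Put $e_0=0$. Let $e_{j+1}$ be the least jump of $\pi$ above $e_j$ if $j$ is even, and the least jump of $\rho$ above $e_j$ if $j$ is odd. Put $\theta(n)=j$ for $e_j\le n<e_{j+1}$. Choose $U\in u$ on which $\theta$ is constant modulo $7$. The sets $\{m:\pi(m)-1\in\pi(U)\}$ and $\{m:\rho(m)+1\in\rho(U)\}$ both belong to $w$. Hence there are $m\in\om$ and $n,n'\in U$ with
\[
\pi(m)=\pi(n)+1,\qquad\rho(n')=\rho(m)+1.
\]
Thus $n<m<n'$, the interval $(n,m]$ contains exactly one jump of $\pi$, and $(m,n']$ contains exactly one jump of $\rho$. Since $(n,n']$ contains jumps of both maps, $e_{\theta(n)+1}\le n'$. On the other hand, $(n,m]$ contains at most one $e_j$ with odd $j$, and so at most three $e_j$ in all. Similarly, $(m,n']$ contains at most three. Therefore $1\le\theta(n')-\theta(n)\le6$, contrary to the choice of $U$.
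\end{proof}

\begin{assertion}\label{a4}
Let $A$ be a discrete algebra and let $R$ be a reflexive subalgebra of $A^2$ with $(d,c)\in R$ and $(c,d)\notin R$. Then there are subalgebras $X_0,X_1$ of $A^Q$, pseudocompact subspaces $P_i\subset X_i$, and a continuous function on $X_0\times X_1$ that is unbounded on $P_0\times P_1$. If $A$ is finite, then $X_0$ and $X_1$ are pseudocompact.
\end{assertion}
\begin{proof}
For $x\in A^Q$ and $n\in\om$, we write $x(n)$ for $x(\{n\})$. The set
\[
Y=\{x\in A^Q:(x(S),x(S'))\in R\text{ whenever }S\subset S'\text{ and }|S|\le1\}
\]
is a closed subalgebra of $A^Q$. Call $x$ {\it flat at} $w\in\om^*$ if there are $T\in w$ and $a\in A$ such that $x(n)=a$ for all $n\in T$, and $x(S)=a$ for all but countably many infinite $S\subset T$. The elements flat at $w$ form a subalgebra. With $E_i$ from Assertion \ref{a3}, put
\begin{align*}
X_i&=\{x\in Y:x\text{ is flat at every }w\in\om^*\setminus E_i\},\\
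P_i&=\{x^u:u\in\om\cup E_i\}.
\end{align*}
Each $x^u$ belongs to $Y$ and is flat at every $w\ne u$, so $P_i\subset X_i$. By Assertion \ref{a3}(a), the space $\om\cup E_i$ is pseudocompact, and hence so is $P_i$.

Consider the open sets
\[
U^i_n=\{x\in X_i:x(n)=c\text{ and }x(m)=d\text{ for all }m<n\}.
\]
We have $x^n\in U^i_n\cap P_i$. To obtain the required function, it suffices to show that the sequence $(U^0_n\times U^1_n)$ has no accumulation point in $X_0\times X_1$. Otherwise both sequences $(U^i_n)_n$ have $w$-limit points for the same $w\in\om^*$. Choose $i$ with $w\notin E_i$, and let $x\in X_i$ be a $w$-limit point of $(U^i_n)_n$. Then $x(m)=d$ for all $m\in\om$. Every $T\in w$ has uncountably many subsets that belong to $w$. Since $x$ is flat at $w$, it follows that $x(S)=d$ for some $S\in w$. Hence there are $n\in S$ and $x'\in U^i_n$ with $x'(S)=d$. This gives $(c,d)=(x'(n),x'(S))\in R$, a contradiction.

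Now let $A$ be finite and let $(V_k)$ be a sequence of nonempty open subsets of $X_i$. Choose $x_k\in V_k$ and a finite set $\cS_k\subset Q$ such that $V_k$ contains all points of $X_i$ that agree with $x_k$ on $\cS_k$. Passing to a subsequence, we find $y\in A^\om$ and integers $0=a_0<a_1<\cdots$ such that
\[
x_k(n)=y(n)\ \text{ for }n<a_k,\qquad n<a_{k+1}\ \text{ whenever }\{n\}\in\cS_k.
\]
Put $I_k=[a_k,a_{k+1})$. Define $z_k\in A^Q$ as follows. First, set
\[
z_k(\es)=x_k(\es),\qquad
z_k(n)=\begin{cases}x_k(n)&\text{if }n<a_{k+1},\\x_k(\es)&\text{if }n\ge a_{k+1}.\end{cases}
\]
For $|S|\ge2$, set $z_k(S)=z_k(\min S)$ if
\begin{equation}\label{e6}
S\notin\cS_k\quad\text{and}\quad(z_k(n),z_k(\min S))\in R\ \text{ for all }n\in S.
\end{equation}
Otherwise set $z_k(S)=x_k(S)$.

Every value of $z_k$ is a value of $x_k$, so $(x_k(\es),z_k(S))\in R$ for all $S$. If $n\in S$ and $|S|\ge2$, then $(z_k(n),z_k(S))\in R$. Indeed, this holds either by \eqref{e6}, or because $z_k(n)\in\{x_k(n),x_k(\es)\}$ and $z_k(S)=x_k(S)$. Thus $z_k\in Y$. The set $[a_{k+1},\infty)$ shows that $z_k$ is flat at every free ultrafilter. Since $z_k$ agrees with $x_k$ on $\cS_k$, we have $z_k\in V_k$.

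Let $v$ be given by Assertion \ref{a3}(b), and let $z$ be the $v$-limit of $(z_k)$ in the compact space $Y$. Then $z(n)=y(n)$ for all $n$. It remains to check that $z$ is flat at each $w\in\om^*\setminus E_i$. Take $T\in w$ such that $\{k:T\cap I_k=\es\}\in v$. As $A$ is finite, we may assume that $y$ has a constant value $a$ on $T$. Let $S\subset T$ be an infinite set outside the countable family $\bigcup_k\cS_k$. The set of $k$ with $T\cap I_k=\es$ and $\min S<a_k$ belongs to $v$. For such $k$, we have $z_k(\min S)=x_k(\min S)=a$, and $z_k(n)\in\{a,x_k(\es)\}$ for all $n\in S$. So \eqref{e6} holds and $z_k(S)=a$. Hence $z(S)=a$. Therefore $z\in X_i$, and $z$ is an accumulation point of $(V_k)$.
\end{proof}

We turn to the positive results.

\begin{assertion}\label{a5}
If $X$ has a continuous Mal'tsev operation $m$, then every pseudocompact subspace $P\subset X$ is sequentially pseudocompact in $X$.
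\end{assertion}
\begin{proof}
Let $(U_n)$ be a sequence of open sets meeting $P$. Starting with $W_0=X$ and $I_0=\om$, we construct decreasing open sets $W_k$ and infinite sets $I_k$ such that $U_n\cap W_k\cap P\ne\es$ for $n\in I_k$. Put $n_k=\min I_k$ and take $x\in U_{n_k}\cap W_k\cap P$. Let $y\in P$ be an accumulation point of $(U_n\cap W_k\cap P)_{n\in I_k}$. Since $m(x,y,y)=x$, there are open sets $O\ni x$ and $W\ni y$ with $m(O\times W\times W)\subset U_{n_k}$. Put
\begin{gather*}
V_k=O\cap W_k\cap P,\qquad W_{k+1}=W\cap W_k,\\
I_{k+1}=\{n\in I_k:n>n_k,\ U_n\cap W_{k+1}\cap P\ne\es\}.
\end{gather*}
The sets $V_k$ are nonempty and open in $P$, and
\[
m(V_k\times V_l\times V_j)\subset U_{n_k}\qquad\text{for }l,j>k.
\]

Let $z\in P$ be an accumulation point of $(V_k)$. We claim that $(U_{n_k})$ converges to $z$. Suppose that a neighborhood $N$ of $z$ misses $U_{n_k}$ for all $k$ in an infinite set $J$. Let $y$ be an accumulation point of $(V_k)_{k\in J}$. Since $m(y,y,z)=z$, there are open sets $O\ni y$ and $O'\ni z$ with $m(O\times O\times O')\subset N$. Choose $k<l$ in $J$ such that $V_k$ and $V_l$ meet $O$, and choose $j>k$ such that $V_j$ meets $O'$. Then $m(V_k\times V_l\times V_j)$ meets $N$, a contradiction.
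\end{proof}

The next proof follows Frol\'{\i}k's approach \cite{fro} to Glicksberg's theorem.

\begin{assertion}\label{a6}
Let $P_i$ be a pseudocompact subspace of $X_i$ that is sequentially pseudocompact in $X_i$, for $i=1,\dots,n$. If $\Phi:\prod X_i\to\R$ is continuous, then its restriction to $\prod P_i$ extends to a continuous function on $\prod\beta P_i$.
\end{assertion}
\begin{proof}
We use induction on $n$; the case $n=1$ is clear. Put $Y=\prod_{i>1}X_i$, $P=\prod_{i>1}P_i$ and $K=\prod_{i>1}\beta P_i$. For $x\in P_1$, the function $\Phi(x,\cdot)|P$ extends to an element $\ph(x)$ of the Banach space $C(K)$.

Suppose that $\ph$ is discontinuous at $x\in P_1$. Then there is $\delta>0$ such that each neighborhood of $x$ contains a point $x'\in P_1$ with $|\Phi(x',y)-\Phi(x,y)|>\delta$ for some $y\in P$. By continuity of $\Phi$, we can recursively choose open neighborhoods $W_k$ of $x$ in $X_1$ and open sets $U_k\times V_k\subset X_1\times Y$ meeting $P_1\times P$, so that $U_k\cup W_{k+1}\subset W_k$ and
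\[
|\Phi(a,y)-\Phi(a',y)|>\delta\qquad\text{for }a\in U_k,\ a'\in W_{k+1},\ y\in V_k.
\]
By Proposition \ref{p1}, the sequence $(U_k\times V_k)$ has an accumulation point. Take a neighborhood $O\times O'$ of it on which the oscillation of $\Phi$ is less than $\delta$. It meets $U_k\times V_k$ and $U_l\times V_l$ for some $k<l$. Points $a\in U_k\cap O$, $a'\in U_l\cap O$ and $y\in V_k\cap O'$ give a contradiction.

Thus $\ph$ is continuous. Its image is pseudocompact and metrizable, hence compact. So $\ph$ extends to a continuous map $\beta P_1\to C(K)$, which defines the required function on $\beta P_1\times K$.
\end{proof}

\begin{assertion}\label{a7}
Let $X$ be a countably compact subalgebra of a product $\prod_{\ga\in\Gamma}A_\ga$ of finite discrete algebras in a $3$-permutable variety. Then $X$ is sequentially pseudocompact in itself.
\end{assertion}
\begin{proof}
Take terms $p,q$ satisfying \eqref{eg} and put $b(x,y)=p(x,x,y)=q(x,y,y)$. Note that $b(x,x)=x$. Let $(U_n)$ be a sequence of nonempty open subsets of $X$. Choose $x_n\in U_n$ and a finite $J_n\subset\Gamma$ such that $U_n$ contains all points of $X$ that agree with $x_n$ on $J_n$. Passing to a subsequence, we may assume that, for each $n$, the points $x_m$ with $m>n$ agree with each other on $J_n$. Put
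\[
z_{l,l}=x_l,\qquad z_{k,l}=b(x_k,z_{k+1,l})\quad\text{for }k<l.
\]
If $k>n$, then $z_{k,l}$ agrees with $x_{n+1}$ on $J_n$. Let $z_k\in X$ be an accumulation point of $(z_{k,l})_{l\ge k}$, and let $z\in X$ be an accumulation point of $(z_k)$. We show that $(U_n)$ converges to $z$.

Fix a finite $J\subset\Gamma$. For all sufficiently large $n$, there are infinitely many $m$ with $x_m|J=x_n|J$. Given such an $n$, choose $k>n$ with $z_k|J=z|J$, then $m\ge k$ with $x_m|J=x_n|J$, and then $l>m$ with $z_{k,l}|J=z_k|J$. Define points of $X$ by
\[
y_m=p(x_n,x_m,z_{m+1,l}),\qquad y_j=q(x_j,z_{j+1,l},y_{j+1})\quad\text{for }k\le j<m.
\]
By downward induction on $j$, the two expressions for $b$ give $y_j|J=z_{j,l}|J$. The identities $p(x,y,y)=x$ and $q(x,x,y)=y$ give $y_j|J_n=x_n|J_n$. Hence $y_k\in U_n$ and $y_k|J=z|J$.
\end{proof}

Finally, we recall a standard factorization argument; compare \cite{rez24}.

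\begin{assertion}\label{a8}
A compact algebra $K$ of countable signature with more than one point has a continuous homomorphism onto a metrizable compact algebra with more than one point.
\end{assertion}
\begin{proof}
By the Stone--Weierstrass theorem, the value of a continuous function on $K^n$ at $(x_1,\dots,x_n)$ is determined by the numbers $g(x_j)$, where $g$ runs over a fixed countable subset of $C(K)$. Start with a nonconstant function and apply this repeatedly. We obtain a countable $F\subset C(K)$ such that, for every $f\in F$ and every basic operation $o$, the value $f(o(x_1,\dots,x_n))$ is determined by the numbers $g(x_j)$, $g\in F$. The diagonal map $h:K\to\R^F$ is nonconstant, and its kernel is a congruence. The induced operations on $h(K)$ are continuous, since the maps $h^n:K^n\to h(K)^n$ are quotient maps.
\end{proof}

\section{Main results}

\begin{theorem}\label{t2}
Let $A$ be a metrizable compact algebra of any signature with more than one point. Then $A^\cc$ has subalgebras $X_0,X_1$ such that $X_0^\om$ and $X_1^\om$ are countably compact, but $X_0\times X_1$ is not.
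\end{theorem}
\begin{proof}
Put $X_i=M(\Sigma_i,A)$, with $\Sigma_i$ from Assertion \ref{a1}. Since $A$ has a countable base, continuous operations preserve measurability, so $X_i$ is a subalgebra of $A^Q$. The space $X_i^\om=M(\Sigma_i,A^\om)$ is countably compact.

Fix distinct $c,d\in A$. The points $(x^n,x^n)$, $n\in\om$, belong to $X_0\times X_1$. Every accumulation point of this sequence in $A^Q\times A^Q$ has the form $(x^w,x^w)$ with $w\in\om^*$. Such a point lies in $X_0\times X_1$ only if $w\in\Sigma_0\cap\Sigma_1$, which is impossible.
\end{proof}

Theorem \ref{t2} applies, for instance, to any nontrivial finite group, ring or lattice. Applied to $[-1,1]$, it gives two countably compact convex subsets of $\R^\cc$ whose product is not countably compact.

\begin{theorem}\label{t3}
Let $\V$ be a variety of countable signature that has a countably compact algebra with more than one point. Then there are two countably compact $\V$-algebras whose product is not countably compact.
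\end{theorem}
\begin{proof}
Suppose not, and let $Z$ be a countably compact $\V$-algebra with more than one point. Then all finite powers of $Z$ are countably compact. By Proposition \ref{p3}, the operations of $Z$ extend to continuous operations on $\beta Z$. Since $Z$ is dense, $\beta Z\in\V$. By Assertion \ref{a8}, $\V$ has a metrizable compact algebra with more than one point. This contradicts Theorem \ref{t2}.
\end{proof}

\begin{theorem}\label{t4}
For any variety $\V$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\V$ has a Mal'tsev term;
\item[\rm(b)] if $P_i$ is a pseudocompact subspace of a topological $\V$-algebra $X_i$ for $i=1,\dots,n$, then the restriction to $\prod P_i$ of any continuous function on $\prod X_i$ extends to a continuous function on $\prod\beta P_i$;
\item[\rm(c)] if $P_i$ is a pseudocompact subspace of a topological $\V$-algebra $X_i$ for $i=0,1$, then every continuous function on $X_0\times X_1$ is bounded on $P_0\times P_1$.
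\end{itemize}
If the free $\V$-algebra $A$ on two generators is finite, then they are also equivalent to each of the following:
\begin{itemize}
\item[\rm(d)] every product of pseudocompact $\V$-algebras is pseudocompact;
\item[\rm(e)] the product of any two pseudocompact subalgebras of $A^\cc$ is pseudocompact.
\end{itemize}
\end{theorem}
\begin{proof}
Assertions \ref{a5} and \ref{a6} give (a)$\Rightarrow$(b). Assertion \ref{a5} and Proposition \ref{p1} give (a)$\Rightarrow$(d). The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are obvious.

Suppose that (a) fails. By Proposition \ref{p2}(a), Assertion \ref{a4} applies to the discrete algebra $A$ and the relation $R_1$. Hence (c) fails, and so does (e) when $A$ is finite.
\end{proof}

\begin{theorem}\label{t5}
Let $\V$ be a variety whose free algebra $A$ on two generators is finite. The following conditions are equivalent:
\begin{itemize}
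\item[\rm(a)] $\V$ is $3$-permutable;
\item[\rm(b)] every product of countably compact subalgebras of profinite $\V$-algebras is pseudocompact;
\item[\rm(c)] the product of any two countably compact subalgebras of $A^\cc$ is pseudocompact.
\end{itemize}
\end{theorem}
\begin{proof}
Assertion \ref{a7} and Proposition \ref{p1} give (a)$\Rightarrow$(b). Clearly, (b)$\Rightarrow$(c). Assertion \ref{a2} gives (c)$\Rightarrow$(a).
\end{proof}

In the variety generated by a finite algebra $B$, the free algebra on two generators embeds in a finite power of $B$. So Theorems \ref{t2}, \ref{t4} and \ref{t5} combine into the following statement.

\begin{cor}\label{c1}
Let $B$ be a nonempty finite algebra, and let $X$ and $Y$ range over the subalgebras of $B^\cc$.
\begin{itemize}
\item[\rm(a)] $X\times Y$ is countably compact for all countably compact $X,Y$ if and only if $|B|=1$.
\item[\rm(b)] $X\times Y$ is pseudocompact for all pseudocompact $X,Y$ if and only if $B$ has a Mal'tsev term.
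\item[\rm(c)] $X\times Y$ is pseudocompact for all countably compact $X,Y$ if and only if $B$ has terms satisfying \eqref{eg}.
\end{itemize}
\end{cor}

\end{document}
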